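\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\bt{\mathbf{t}}
\def\by{\mathbf{y}}
\newcommand{\ct}[1]{\langle #1\rangle}

\title{Very badly approximable numbers beyond the constant 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Erazo and Moreira classified the irrationals $x$ for which $|x-p/q|<1/(3q^2)$ has finitely many solutions. We solve this problem for $|x-p/q|<1/(3q^2+c)$ and every real $c$: a tail of the continued fraction must be balanced, and the least admissible $c$ has a closed formula. Balancedness is no longer forced if $c$ is replaced by any function tending to infinity. Transcendence persists much further. For every $\gamma<1$, a real algebraic number of degree at least $3$ has infinitely many approximations with $|x-p/q|<1/((3+q^{-\varepsilon})q^2)$, where $\varepsilon=(\log\log q)^{-\gamma}$. The proof is effective and does not use the Subspace Theorem.
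\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

Real algebraic numbers of degree at least $3$ are expected to have unbounded partial quotients. Equivalently, their \emph{Lagrange value}
\[
k(x)=\limsup_{p/q\to x}\frac1{q|qx-p|}
\]
should be infinite. Markov's theorem gives only $k(x)\geq3$. Cao, Erazo and Moreira \cite[Theorem 1.1]{CEM} refined Markov's theorem by describing all irrationals for which $|x-p/q|<1/(3q^2)$ has finitely many solutions. They deduced that an algebraic number of degree at least $3$ has infinitely many such approximations \cite[Theorem 1.3]{CEM}. We extend both results past the constant $3$.

Fractions are reduced and have positive denominators. For irrational $x$ put
\[
\rho_x(p/q)=\frac1{|x-p/q|}-3q^2,\qquad \kappa(x)=\limsup_{q\to\infty}\rho_x(p/q).
\]
Let $a=22$ and $b=11$. A word over two letters is \emph{balanced} if, in any two factors with equally many letters, the numbers of occurrences of a given letter differ by at most $1$. We say that $x=[x_0;x_1,x_2,\dots]$ has a \emph{balanced tail} if some $x_nx_{n+1}\dots$ is a balanced word over $\{a,b\}$.

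Let $\alpha\in(0,1)$ be irrational and $\beta\in\R$. The \emph{lower mechanical word} $(w_i)_{i\in\Z}$ has $w_i=a$ or $w_i=b$ according as $\lfloor\beta+i\alpha\rfloor-\lfloor\beta+(i-1)\alpha\rfloor$ is $0$ or $1$. The \emph{upper} one is defined with ceilings. A \emph{Sturmian pair} of slope $\alpha$ is a pair
\begin{equation}\label{eq:pair}
(x,x^*)=(gy,gy^*),\qquad y=[w_1,w_2,\dots],\quad y^*=-[0;w_0,w_{-1},\dots],
\end{equation}
where $w$ is one of these words and $g\in GL_2(\Z)$. The pair is \emph{regular} if $\beta\notin\Z+\alpha\Z$. Let $\xi_\alpha$ be the number $y$ given by the lower word with $\beta=0$.

By the Morse--Hedlund theorem \cite[Chapter 2]{Lot}, a right infinite balanced word which is not ultimately periodic is the right half of a mechanical word. So the four cases below cover all irrationals.

\begin{theorem}\label{thm:class}
Let $x$ be irrational and $c\in\R$. The inequality
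\[
\left|x-\frac pq\right|<\frac1{3q^2+c}
\]
has finitely many solutions with $3q^2+c>0$ if and only if $c\geq\kappa(x)$. Moreover:
\begin{enumerate}
\item if $x$ has no balanced tail, then $\kappa(x)=+\infty$;
\item if $x$ has a periodic balanced tail, then $\kappa(x)=-\infty$;
\item if $(x,x^*)$ is a regular Sturmian pair, then $\kappa(x)=1/|x-x^*|$;
\item if $x=g\xi_\alpha$ with $g=\left(\begin{smallmatrix}r&r'\\ s&s'\end{smallmatrix}\right)\in GL_2(\Z)$, then
\[
\kappa(x)=\frac{3|s|\,|sx-r|-1}{3(sx-r)^2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $c=0$, the numbers classified in \cite{CEM} are those of case (2), and those of case (4) with $s=0$ or $|x-r/s|<1/(3s^2)$. Our proof does not use their classification. It also shows that $|\kappa(x)|\geq1/3$, so the same set is obtained for all $c\in[-1/3,1/3)$.
\end{remark}

A bounded second term is the exact limit of this structure.

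\begin{theorem}\label{thm:sharp}
Let $f:\N\to(0,\infty)$ tend to infinity. There are uncountably many irrationals $x$ with no balanced tail for which $|x-p/q|<1/(3q^2+f(q))$ has finitely many solutions.
\end{theorem}

The consequence for algebraic numbers nevertheless holds with a second term of size $q^{2-o(1)}$, and the solutions can be located.

\begin{theorem}\label{thm:alg}
Let $x$ be a real algebraic number of degree at least $3$. There is an effectively computable $C=C(x)$ with the following property. If $K\geq2$ and $\log\log Q\geq CK(\log K)^2$, then some fraction $p/q$ satisfies
\[
Q\leq q\leq Q^{CK}\qquad\text{and}\qquad\left|x-\frac pq\right|<\frac1{(3+q^{-1/K})q^2}.
\]
\end{theorem}

Choosing $K=\log\log Q/(C(\log\log\log Q)^2)$ and letting $Q\to\infty$ gives the following.

\begin{corollary}\label{cor:alg}
For such $x$, the inequality
\[
\left|x-\frac pq\right|<\frac1{(3+q^{-\varepsilon(q)})q^2},\qquad \varepsilon(q)=\frac{2C(\log\log\log q)^2}{\log\log q},
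\]
has infinitely many solutions. In particular, this holds with $\varepsilon(q)=(\log\log q)^{-\gamma}$ for every $\gamma<1$.
\end{corollary}

It is asked in \cite{CEM} whether an algebraic number can have $k(x)=3$. We do not settle that question. See Section \ref{sec:remarks}.

\subsection{Earlier work}

Gurwood \cite{Gur} treated the inequality $|x-p/q|<1/(3q^2)$ in the case of no solutions. The expansions of numbers with $k(x)=3$ were studied by Yasutomi \cite{Yas}. That values close to $3$ force local balancedness is known from \cite{EGRS}; our Section \ref{sec:prelim} proves a local version, building on arguments of Gurwood and Bombieri \cite{Bom}. Second order terms for constants larger than $4.6$ are studied in \cite{GP}, where a gap phenomenon for rational constants is also discussed.

Sturmian continued fractions are transcendental by \cite{ADQZ}. The transcendence results of \cite{CEM} and \cite{Sim} rest on Bugeaud's theorem \cite{Bug} that the continued fraction of an algebraic number of degree at least $3$ has superlinear complexity. Stephan \cite{Ste} recently showed that this complexity is not $O(n(\log n)^\gamma)$ for any $\gamma<1/2$, and explained why $1/2$ is the limit of his method. All these results use the Subspace Theorem or its precursors. One would expect that approach to give Corollary \ref{cor:alg} for $\gamma<1/2$.

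We use instead an auxiliary polynomial, as in Mahler's method \cite{Nis}. The principle that algebraic values of small height force a function to be algebraic appears in work of Corvaja and Zannier \cite{CZ}. The idea of differentiating rational approximations comes from Kolchin \cite{Kol}.

Section \ref{sec:prelim} collects the combinatorial lemmas. Theorems \ref{thm:class} and \ref{thm:sharp} are proved in Section \ref{sec:class}, and Theorem \ref{thm:alg} in Section \ref{sec:alg}.

\section{Preliminary}\label{sec:prelim}

\subsection{Continued fractions}

The convergents of $x$ satisfy
\[
\left|x-\frac{p_n}{q_n}\right|=\frac1{\lambda_{n+1}q_n^2},\qquad \lambda_n=[x_n;x_{n+1},\dots]+[0;x_{n-1},\dots,x_1].
\]
For a word $w$ of partial quotients (\emph{digits}), let $|w|$ be its length and $w^T$ its reversal. Let $M_w$ be the product of the matrices $\left(\begin{smallmatrix}e&1\\1&0\end{smallmatrix}\right)$ over the digits $e$ of $w$. Its upper left entry $\ct w$ is its largest entry. For words over $\{1,2\}$, with $\varphi$ the golden ratio,
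\begin{equation}\label{eq:cont}
\ct v\ct w\leq\ct{vw}\leq2\ct v\ct w,\qquad \varphi^{|w|-1}\leq\ct w\leq3^{|w|}.
\end{equation}
We also use the classical identity
\begin{equation}\label{eq:cut}
[2;2,F]+[0;1,1,E]=3+[0;1,1,E]-[0;1,1,F].
\end{equation}

Let $(x,x^*)$ be as in \eqref{eq:pair}, write $w_i=d_{2i-1}d_{2i}$, and put
\[
\mu(p,q)=\frac{|x-x^*|}{|p-xq|\,|p-x^*q|}.
\]
At the first column of $gM_{d_1\dots d_n}$, this equals $[d_{n+1};d_{n+2},\dots]+[0;d_n,d_{n-1},\dots]$. The supremum of $\mu$ on $\Z^2\setminus\{0\}$ is the supremum of these sums over $n\in\Z$ \cite[Chapter 1]{CF}, and it is at most $3$ for a balanced word \cite{Reu}. Thus
\begin{equation}\label{eq:markov}
\mu(p,q)\leq3\quad\text{for all }(p,q)\neq(0,0).
\end{equation}

\subsection{Bad words}

Put $\bar e=3-e$. A word over $\{1,2\}$ is \emph{bad} if it has one of the forms
\[
e\bar ee,\qquad e\,\theta^Tee\bar e\bar e\,\theta\,\bar e\quad(|\theta|\text{ even}),\qquad \bar e\,\theta^Tee\bar e\bar e\,\theta\,e\quad(|\theta|\text{ odd}).
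\]
This set of words is closed under reversal.

\begin{lemma}\label{lem:bad}
Suppose that $i\geq4$, that $x_{i-2},\dots,x_{j+2}\in\{1,2\}$, and that $x_i\dots x_j$ is bad. Then $\lambda_n-3\gg(q_i/q_n)^2\geq9^{i-j}$ for some $n\in[i,j]$, with an absolute constant.
\end{lemma}

\begin{proof}
At the middle of $121$ we have $\lambda_n\geq2+\frac87$. At the first digit of $212$ we have $\lambda_n\geq2+\frac7{10}+\frac13$. In the other cases apply \eqref{eq:cut} at the central digit $2$ adjacent to the central $11$. Both $E$ and $F$ begin with $\theta$, and the parity condition makes the difference in \eqref{eq:cut} positive. One of the two complete quotients after $\theta$ lies in $[1,2]$ and the other in $[7/3,3]$. So the difference is $\gg\ct\theta^{-2}\geq(q_i/q_n)^2$.
\end{proof}

The next lemma is Gurwood's (see \cite{CEM}). We include a short proof.

\begin{lemma}\label{lem:gurwood}
Let $z,z'$ be words over $\{a,b\}$ with $z$ unbalanced and $|z'|\geq|z|$. Then $zz'$ has a factor $a\theta^Tab\theta b$ or $b\theta^Tba\theta a$, with $\theta$ a word over $\{a,b\}$.
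\end{lemma}

\begin{proof}
We may assume that all proper factors of $z$ are balanced. There is a palindrome $p$ such that $apa$ and $bpb$ occur in $z$ \cite[Proposition 2.1.3]{Lot}. By minimality and symmetry, we may take the first to be a prefix and the second a suffix. Every factor of the same length in between has exactly one $b$ more than $apa$. So $z$, without its first and last letters, begins with $pab$, ends with $abp$, and has period $|pab|$. The word $pab$ is not a proper power, since $p'abp'\cdots abp'$ is never a palindrome. Hence $z=a(pab)^{k+1}pb$ for some $k\geq0$.

Suppose the conclusion fails, and compare words at their first difference, with $a<b$. Then the word following an $ab$ is never larger than the reversal of the word preceding it. For $ba$, it is never smaller. The last displayed $ab$ shows that $pbz'$ is not larger than $(pba)^kpa$. So $k\geq1$ and $z'=az''$, with $z''$ not larger than $(pba)^{k-1}pa$. The $ba$ joining $z$ to $z'$ shows that $z''$ is not smaller than $(pba)^{k-1}pb$. This is impossible, as $z''$ is longer than these two words.
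\end{proof}

A run of equal symbols in a word is \emph{interior} if it has a different symbol on each side.

\begin{lemma}\label{lem:local}
Let $z$ be a nonempty prefix of a word over $\{1,2\}$ of length $20|z|$ with no bad factor. Then $z$ is a factor of a balanced word over $\{a,b\}$.
\end{lemma}

\begin{proof}
Let $z'$ be the prefix of length $2|z|+4$. Suppose it has an interior run $e^m$ with $m$ odd. Then $m\geq3$, and the run is followed by $\bar e\bar ee^k$, with $k\geq0$ maximal. If $k>m-2$, there is a bad factor with $\theta=e^{m-2}$. If $k<m-2$ is even, there is one with $\theta=e^k$. So $k$ is odd and $3\leq k\leq m-2$. But then $\theta=e^{k-2}$ gives a bad factor centred at the left end of $e^k$.

Hence all interior runs of $z'$ are even. Adding at most one digit at each end turns $z'$ into a word over $\{a,b\}$, whose first half contains $z$. That half is balanced, because a factor as in Lemma \ref{lem:gurwood} is bad once its two outer digits are removed.
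\end{proof}

\subsection{Balanced sequences}

A sequence of integers is \emph{balanced} if the sums of any two equally long blocks of consecutive terms differ by at most $1$. It then takes at most two values, which are consecutive.

\begin{lemma}\label{lem:bal}\leavevmode
\begin{enumerate}
\item If $vu^{s_1}v\cdots u^{s_m}v$ is balanced over the letters $u,v$, then $(s_1,\dots,s_m)$ is balanced.
\item Suppose a sequence has $m\geq2k$ terms, and any $2k$ consecutive terms are balanced. Then the sums of any two blocks of $k$ terms differ by at most $m/k$.
\item There is an absolute constant $C_0$ such that, for $k\geq1$, every balanced word with at least $C_0k$ letters contains a cube $z^3$ where $z$ has at least $k$ letters.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose two blocks of $k$ exponents have sums differing by at least $2$. The smaller block, with its outer $v$'s, gives a factor containing $k+1$ letters $v$. The larger, without them, gives a factor at least as long containing $k-1$. This contradicts balancedness.

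(2) Move one block to the other in steps of at most $k$ places.

(3) In this part, lengths count the original letters. Suppose there is no such cube. Assume that the word is balanced over two words $u,v$ whose lengths are within a factor $2$, the smaller being at most $k$. This holds initially. One of $uu,vv$ is absent, say $vv$. Each run of $u$'s has length less than $9k$. If $s\geq1$ is the least exponent of an interior run, all exponents are at most $s+1$. After deleting $O(|u^sv|)$ letters at the ends, (1) gives a balanced word over $u^sv$ and $u^{s+1}v$. The smaller length has at least doubled.

Iterating, after $O(k)$ deletions we reach a word over $z=u^sv$ and $z'=uz$, with $k<|z|\leq11k$. It has at least eight letters if $C_0$ is large. Both $z$ and $z'$ begin with $u$ and end with $z$. Among the middle six of eight letters, an occurrence of $zz$ yields $z^3$, and one of $z'z'$ yields $(zu)^3$. Otherwise these six letters alternate and form a cube.
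\end{proof}

\section{Proof of Theorem \ref{thm:class} and Theorem \ref{thm:sharp}}\label{sec:class}

\subsection{Characterization}

\begin{lemma}\label{lem:pal}
Let $w$ be a lower mechanical word and $m\geq1$. For infinitely many $n\geq1$ we have $w_nw_{n+1}=ab$ and $w_{n-k}=w_{n+1+k}$ for $1\leq k<n+m$. The same holds for upper words, with $ba$ in place of $ab$.
\end{lemma}

\begin{proof}
Put $\delta_n=1-\{\beta+n\alpha\}\in(0,1]$. Let $n_1<n_2<\cdots$ be the indices at which $(\delta_n)_{n\geq-m}$ reaches a new minimum, and let $e_j=\delta_{n_j}-\delta_{n_{j+1}}$. Since $e_j\to0$, infinitely many $j$ have $e_j<e_{j-1}$. Take such a $j$ and put $n=n_j$. Then
\[
\delta_{2n-n_{j+1}}=\delta_n+e_j<\delta_{n_{j-1}},
\]
which forces $2n-n_{j+1}<-m$. So for $1\leq k\leq n+m$, both $n\pm k$ lie in $[-m,n_{j+1})$, and $\delta_{n\pm k}>\delta_n$. Thus $k\alpha$ is at distance at least $\delta_n$ from $\Z$. It follows that
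\[
\lfloor\beta+(n+k)\alpha\rfloor=\lfloor\beta+n\alpha\rfloor+\lceil k\alpha\rceil\qquad(|k|\leq n+m),
\]
which gives the claim. Exchanging $a$ and $b$ turns upper words into lower words.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The inequality says that $\rho_x(p/q)>c$. So we must compute $\kappa(x)$ and, when it is finite, show that $\rho_x(p/q)\leq\kappa(x)$ for large $q$.

Suppose $\kappa(x)<+\infty$. Then $\lambda_n\leq3+O(q_{n-1}^{-2})$, so $x_n\in\{1,2\}$ for large $n$. By Lemma \ref{lem:bad}, some tail has no bad factor. By Lemma \ref{lem:local}, $x$ has a balanced tail. This proves (1). In case (2) we have $k(x)\leq3$ by \cite{Reu}. The Lagrange value of a quadratic number is irrational, so $k(x)<3$ and $\kappa(x)=-\infty$.

Now let $(x,x^*)$ be any Sturmian pair, and put $t=1/(x^*-x)$. For $\sigma=\pm1$, let $L_\sigma$ be the upper limit of $\rho_x(p/q)$ over the fractions for which $x-p/q$ has sign $\sigma$. For such fractions close to $x$, \eqref{eq:markov} gives
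\begin{equation}\label{eq:rho}
\rho_x(p/q)=\frac{\sigma}{x^*-p/q}-q^2\bigl(3-\mu(p,q)\bigr)<\sigma t.
\end{equation}
The inequality is strict because $1/(x^*-z)$ increases with $z$. Thus $L_\sigma\leq\sigma t$.

Take $n$ from Lemma \ref{lem:pal}. Let $\pm(p,q)$ be the first column of $gM_{d_1\dots d_{2n-1}}$ in the case $ab$, and of $gM_{d_1\dots d_{2n}}$ in the case $ba$. By \eqref{eq:cut} and \eqref{eq:cont},
\[
q^2\bigl(3-\mu(p,q)\bigr)\ll_g\frac{\ct{w_1\dots w_{n-1}}^2}{\ct{w_{1-m}\dots w_{n-1}}^2}\ll2^{-m}.
\]
For large $n$, the sign of $x-p/q$ is $\det g$ in the first case and $-\det g$ in the second. As $m$ is arbitrary,
\begin{equation}\label{eq:sides}
L_\sigma=\sigma t\quad\text{for }\sigma=\det g\text{ if $w$ is lower, and for }\sigma=-\det g\text{ if $w$ is upper.}
\end{equation}
In case (3) the word is both lower and upper, so $\kappa(x)=|t|$.

In case (4) write $\xi=\xi_\alpha$. The two words with $\beta=0$ are $R^TbaR$ and $R^TabR$, where $R=w_2w_3\dots$. By \eqref{eq:cut}, the lower word has $(y,y^*)=(\xi,\xi-3)$. The upper word has $(y,y^*)=(1/(3-\xi),-1/\xi)$, which the map $z\mapsto3-1/z$ of $SL_2(\Z)$ sends to $(\xi,\xi+3)$. So both $(x,g(\xi\pm3))$ are Sturmian pairs. With $u=s\xi+s'$, their values of $t$ are
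\[
t_\pm=(\det g)(su\pm u^2/3).
\]
By \eqref{eq:rho} and \eqref{eq:sides}, $L_\sigma=\min(\sigma t_+,\sigma t_-)$ for both signs. Hence $\kappa(x)=|su|-u^2/3$. This is the stated formula, because $|u|=1/|sx-r|$.

In both cases, \eqref{eq:rho} gives $\rho_x(p/q)<\kappa(x)$ for large $q$. Also $|\kappa(x)|=1/|x-x^*|$ for some Sturmian pair, and $|x-x^*|=\mu(1,0)\leq3$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $\alpha$ and consider Sturmian pairs of slope $\alpha$. By \eqref{eq:markov}, every fraction satisfies
\begin{equation}\label{eq:unif}
\rho_x(p/q)\leq\min\left(\frac1{|x-p/q|},\frac1{|x^*-p/q|}\right)\leq\frac2{|x-x^*|}.
\end{equation}
Let $E$ be the set of first coordinates $x$ such that $\rho_x(p/q)<f(q)$ for all $p/q$. After increasing finitely many values of $f$, it is nonempty. If $x\in E$, then every Sturmian pair close enough to $(x,x^*)$ has its first coordinate in $E$. Indeed, \eqref{eq:unif} handles the large $q$, and continuity handles the others.

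All mechanical words of slope $\alpha$ have the same factors, and each factor occurs with bounded gaps. So, keeping $g$ fixed, we can approximate any pair by regular pairs. We can also approximate it by pairs from lower words with $\beta=-n\alpha$ and $n$ large.

Given $x\in E$, the second kind of approximation gives $x'=g'\xi_\alpha\in E$ close to $x$, where $g'=gM_{w'_1\dots w'_n}$. Both coordinates of the Sturmian pair $(x',g'(\xi_\alpha+3))$ lie in $g'([1,\infty])$, an interval which shrinks to $x$. Approximate this pair by a regular one. By Theorem \ref{thm:class}(3), we obtain points of $E$ arbitrarily close to $x$ with arbitrarily large $\kappa$.

Hence $\overline E$ has no isolated points. Its points satisfy $|z-p/q|\geq1/(3q^2+f(q))$ for all $p/q$, so they are irrational. For each $j$, the points $z$ with $\rho_z(p/q)>j$ for some fraction with $q>j$ form a dense open subset of $\overline E$. By Baire's theorem, uncountably many points of $\overline E$ have $\kappa=+\infty$, and thus no balanced tail.
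\end{proof}

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

If the theorem fails, a long stretch of the continued fraction is locally balanced. We shall realize its matrices as values of polynomial matrices in one or two variables, with small coefficients. First we show that such a stretch cannot contain a long cube. Throughout, $x$ is real algebraic of degree $d\geq3$.

\subsection{Polynomial models}

Write $\|\cdot\|$ for the sum of the absolute values of all coefficients of a polynomial or matrix. Heights are logarithmic Weil heights. We use three standard facts \cite[Chapters 1 and 2]{BG}.
\begin{itemize}
\item Liouville's inequality: if $y$ has degree $d$ and height $h(y)$, and $R\in\Z[Y]$ has $R(y)\neq0$, then $|R(y)|\geq\|R\|^{1-d}e^{-d\,h(y)\deg R}$.
\item Gelfond's inequality: a factor $F$ of a nonzero integer polynomial $R$ in at most three variables has $\log\|F\|\leq\log\|R\|+O(\deg R)$.
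\item Siegel's lemma: at most $n/2$ homogeneous linear equations in $n$ unknowns, with integer coefficients bounded by $X\geq1$, have a nonzero integer solution bounded by $nX$.
\end{itemize}

\begin{definition}
Let $B\geq1$. A \emph{$B$-model} with parameters $H,\ell$ of a word $W$ over $\{1,2\}$ consists of a factorization $W=w_1\cdots w_D$ into nonempty \emph{blocks}, points $\tau\in\Q^r$ and $\zeta\in\R^r$ with $r\in\{1,2\}$, a nonsingular integer matrix $S$, and $2\times2$ matrices $G_1,\dots,G_D$ over $\Z[\bt]=\Z[t_1,\dots,t_r]$ of degree at most $2$, such that:
\begin{enumerate}
\item $SG_j(\tau)S^{-1}$ is a nonzero multiple of $M_{w_j}$, and up to sign at most two polynomials occur as $\det G_j$;
\item $|w_j|$, $\log\|S\|$ and the logarithm of the common denominator of $\tau$ are at most $B\ell$;
\item either $\zeta=0$, or $r=1$ and $\zeta$ is a quadratic integer;
\item $\max_i|\tau_i-\zeta_i|\leq e^{-\ell}$ and $(G_1\cdots G_D)(\zeta)\neq0$;
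\item $\sum_j\log\|G_j\|+D\log(2+Z)\leq H$, where $Z$ is the largest modulus of a conjugate of $\zeta$.
\end{enumerate}
The model is \emph{$A$-generic} if $\ell\geq AH$ and no nonzero $F\in\Z[\bt]$ with $\deg F+\log\|F\|\leq AH$ vanishes at $\tau$. A \emph{cube} in the model is a choice of $j_0<j_1<j_2<j_3$ for which the three sequences $(w_j,G_j)_{j_i<j\leq j_{i+1}}$ coincide. Its \emph{period} is $|w_{j_0+1}\cdots w_{j_1}|$.
\end{definition}

\begin{proposition}\label{prop:model}
There is an effectively computable $A=A(x,B)$ with the following property. Let $W=x_{n+1}\dots x_{n+N}$ have an $A$-generic $B$-model, and let $\nu\geq\max(\ell,\log q_n)$. Then the model has no cube of period at least $A\nu$ within the first $N/A$ digits.
\end{proposition}

\begin{proof}
Suppose there is such a cube. Then $A^2\nu\leq N\leq BD\ell$, and $1\leq D=O(H)$. All constants in this proof are effective and depend only on $x$ and $B$. The constant $A$ is chosen last.

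\medskip\noindent\emph{Step 0: tame germs.}
Call a nonzero $F\in\Z[\bt,Y]$ \emph{tame} if $\deg_YF=O(1)$ and $\deg F+\log\|F\|=O(H)$. Call a germ $\phi$ of a holomorphic function at $\tau$ \emph{tame} if $F(\bt,\phi)=0$ for a tame $F$. By Gelfond's inequality, $F$ may be taken irreducible. By taking resultants, sums and products of tame germs are tame, as are quotients whose denominator is nonzero at $\tau$. We perform only a bounded number of such operations. So genericity applies to all tame polynomials in $\Z[\bt]$ that arise, once $A$ is large. This has three consequences.
\begin{itemize}
\item[(T1)] A tame germ vanishing at $\tau$ is zero. Indeed, $F(\tau,0)=0$ forces $F(\bt,0)=0$, so $F=\pm Y$.
\item[(T2)] If $F$ is tame and irreducible with $\deg_YF\geq1$, then every root of $F(\tau,Y)$ is simple, because $\operatorname{Res}_Y(F,F_Y)$ does not vanish at $\tau$. So every root is the value of a tame germ $\phi$ with $F(\bt,\phi)=0$. The derivatives $\partial\phi/\partial t_i=-(F_{t_i}/F_Y)(\bt,\phi)$ are tame.
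\item[(T3)] A tame germ whose gradient vanishes at $\tau$ is constant, by (T2) and (T1). The constant is a root of each coefficient of $F$ as a polynomial in $\bt$, so it has height $O(H)$.
\end{itemize}

\medskip\noindent\emph{Step 1: an auxiliary polynomial.}
Let $g=\left(\begin{smallmatrix}p_n&p_{n-1}\\q_n&q_{n-1}\end{smallmatrix}\right)$ and $g_j=gM_{w_1\dots w_j}$, and let $Q_j$ be the lower left entry of $g_j$. The number $y=(gS)^{-1}x$ has degree $d$ and height $O(\nu)$.

Let $(\Phi,\Psi)^T$ be a column of $\Pi=G_1\cdots G_D$ which is nonzero at $\zeta$. Exchanging the two coordinates in the model if necessary, we may assume $\Psi(\zeta)\neq0$. This is an algebraic integer with conjugates at most $e^{O(H)}$, so $|\Psi(\zeta)|\geq e^{-O(H)}$. Since $\ell\geq AH$, also $|\Psi(\tau)|\geq e^{-O(H)}$. Put $f=\Phi/\Psi$. At $\tau$, both $f$ and its first derivatives are at most $e^{O(H)}$.

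We have $gS\Pi(\tau)=\gamma g_DS$ with $|\gamma|\leq e^{O(\nu)}/Q_D$. The entries of $(1,-x)g_D$ are at most $1/Q_D$. Moreover $(1,-x)gS$ is $(1,-y)$ times a nonzero number of height $O(\nu)$ in $\Q(x)$. Therefore
\begin{equation}\label{eq:close}
|f(\tau)-y|\leq e^{O(\nu)}Q_D^{-2}\leq e^{O(\nu)-N/2}.
\end{equation}

Let $\ord F$ be the order of vanishing of $F(\bt,f(\bt))$ at $\zeta$. If $F$ is tame, then $\Psi^{\deg_YF}F(\bt,f)$ is a polynomial whose Taylor coefficients at $\zeta$ have total size at most $e^{O(H)}$. Hence
\begin{equation}\label{eq:schwarz}
|F(\tau,f(\tau))|\leq e^{O(H)-\ell\ord F}.
\end{equation}
The first derivatives of $F(\bt,f(\bt))$ at $\tau$ satisfy the same bound with an extra factor $e^\ell$.

Put $\delta=\lceil dB\rceil+2$ and $h=32\delta^2$, and let $k$ be an integer with $1\leq k\leq D$. A polynomial $R$ with $\deg_\bt R\leq k$ and $\deg_YR\leq h$ has at least $16\delta^2k^r$ coefficients. Expand the Taylor coefficients of $\Psi^hR(\bt,f)$ in the power basis of $\Z[\zeta]$. The condition $\ord R\geq2\delta k$ becomes at most $8\delta^2k^r$ integer linear equations, with coefficients at most $e^{O(H)}$. Siegel's lemma gives a tame solution $R$.

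Orders and degrees are additive, so some nonconstant irreducible factor $F$ of $R$ has $\ord F\geq\delta\deg_\bt F+(\delta k/h)\deg_YF$. This factor involves $Y$, since otherwise $\ord F\leq\deg_\bt F$. Thus
\begin{equation}\label{eq:ord}
\ord F\geq\delta\deg_\bt F+k/h.
\end{equation}
If $F(\tau,y)\neq0$, Liouville's inequality gives $|F(\tau,y)|\geq\exp(-dB\ell\deg_\bt F-O(\nu))$. By \eqref{eq:close}--\eqref{eq:ord},
\[
|F(\tau,y)|\leq\exp\bigl(O(H)-\delta\ell\deg_\bt F-k\ell/h\bigr)+e^{O(\nu)-N/2}.
\]
So there is a constant $A_1\geq B$ such that $F(\tau,y)=0$ whenever $A_1\nu\leq k\ell\leq N/A_1$.

Apply this with the smallest and the largest such $k$. By (T2), each of the two polynomials defines a tame germ with value $y$. By (T1) these are the same germ $\by$, so the polynomials agree up to sign. We thus have a single $F$ with
\[
\ell\deg_\bt F=O(\nu)\qquad\text{and}\qquad\ell\ord F\gg N.
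\]
In particular $F_Y(\tau,y)$ is nonzero and has height $O(\nu)$.

Fix one of the variables $t$, and let $\partial$ denote the derivative with respect to $t$, evaluated at $\tau$. By \eqref{eq:close} and the derivative form of \eqref{eq:schwarz}, $|F_t(\tau,y)+F_Y(\tau,y)\partial f|\leq e^{O(\nu)-\eta N}$ for a constant $\eta\in(0,1/2)$. Hence
\begin{equation}\label{eq:der}
|\partial f-\partial\by|\leq e^{O(\nu)-\eta N}.
\end{equation}

\medskip\noindent\emph{Step 2: deforming $g$ while fixing $x$.}
Let $x^{(1)}=x,\dots,x^{(d)}$ be the conjugates of $x$. The numbers $y^{(i)}=(gS)^{-1}x^{(i)}$ are roots of $F(\tau,Y)$, so they extend to tame germs $\by^{(i)}$. There is a matrix $\Gamma(\bt)$ with tame entries whose M\"obius map sends $\by^{(i)}$ to $x^{(i)}$ for $i=1,2,3$. Then $\Gamma(\tau)$ is a nonzero multiple of $gS$. By (T1), $\Gamma\by^{(i)}=x^{(i)}$ for all $i\leq d$.

For a matrix $\Omega$, let $\Omega^\circ$ be its traceless part, and put
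\[
\Omega[z]=\Omega_{12}+(\Omega_{11}-\Omega_{22})z-\Omega_{21}z^2.
\]
This is the derivative of $(I+\epsilon\Omega)z$ at $\epsilon=0$, and it determines $\Omega^\circ$. Let $\Theta=(\Gamma(\tau)^{-1}\partial\Gamma)^\circ$. Differentiating $\Gamma\by^{(i)}=x^{(i)}$ gives
\begin{equation}\label{eq:theta}
\Theta[y^{(i)}]=-\partial\by^{(i)}=(F_t/F_Y)(\tau,y^{(i)})\qquad(1\leq i\leq d).
\end{equation}
These equations determine $\Theta$ and are permuted by the Galois group. So $\Theta$ is rational, with entries of height $O(\nu)$.

\medskip\noindent\emph{Step 3: the deformation stays small.}
Put $\Gamma_j=\Gamma G_1\cdots G_jS^{-1}$, so that $\Gamma_j(\tau)$ is a multiple of $g_j$. Let $\omega_j=(\Gamma_j(\tau)^{-1}\partial\Gamma_j)^\circ$. Then $\omega_0=\epsilon_0:=S\Theta S^{-1}$ and
\begin{equation}\label{eq:rec}
\omega_j=M_{w_j}^{-1}\omega_{j-1}M_{w_j}+\epsilon_j,\qquad\epsilon_j=S\bigl(G_j(\tau)^{-1}\partial G_j\bigr)^\circ S^{-1}.
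\end{equation}
The $\epsilon_j$ are rational and have norm at most $e^{O(\nu)}$. Since only two determinants occur, they have a common denominator $\Delta\leq e^{O(\nu)}$. By \eqref{eq:rec}, every $\Delta\omega_j$ is integral. We claim that
\begin{equation}\label{eq:bounded}
\|\omega_j\|\leq e^{O(\nu)}\qquad(j\leq j_3).
\end{equation}

The matrix $\left(\begin{smallmatrix}Q_j&-xQ_j\\0&1/Q_j\end{smallmatrix}\right)g_j$ has determinant $\pm1$ and entries of modulus at most $1$. So for traceless $\Omega$ and $V(z)=(g_j\Omega g_j^{-1})[z]$,
\begin{equation}\label{eq:norm}
\|\Omega\|\asymp Q_j^2|V(x)|+|V'(x)|+Q_j^{-2}|V''|.
\end{equation}
Let $V_j(z)=(g_j\omega_jg_j^{-1})[z]=\sum_{i\leq j}(g_i\epsilon_ig_i^{-1})[z]$. Applying \eqref{eq:norm} to each summand gives
\begin{equation}\label{eq:V}
|V_j'(x)|\leq e^{O(\nu)},\qquad|V_j''|\leq e^{O(\nu)}Q_j^2,\qquad|V_D(x)-V_j(x)|\leq e^{O(\nu)}Q_j^{-2}.
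\end{equation}

It remains to bound $V_D(x)$. By Liouville's inequality and \eqref{eq:close}, the derivative $(gS)'$ of the M\"obius map $gS$ is at most $e^{O(\nu)}$ between $y$ and $f(\tau)$. Thus $x'=gS(f(\tau))$ satisfies $|x'-x|\leq e^{O(\nu)}Q_D^{-2}$. The function $\Gamma f$ is the image of a constant point under $\Gamma_D$. Therefore
\[
V_D(x')=\partial(\Gamma f)=(gS)'(f(\tau))\,\bigl(\Theta[f(\tau)]+\partial f\bigr).
\]
By \eqref{eq:close}, \eqref{eq:der} and \eqref{eq:theta}, this has modulus at most $e^{O(\nu)-\eta N}$. By \eqref{eq:V} and Taylor's formula, so does $V_D(x)$. For $j\leq j_3$ we have $Q_j^2\leq e^{2\nu}9^{N/A}\leq e^{2\nu+\eta N}$. Now \eqref{eq:norm} and \eqref{eq:V} give \eqref{eq:bounded}.

\medskip\noindent\emph{Step 4: the cube.}
Let $P$ be the matrix of the word $w_{j_0+1}\cdots w_{j_1}$, and put $\Omega_i=\omega_{j_{i+1}}-\omega_{j_i}$ for $i=0,1,2$. By \eqref{eq:rec}, $\Omega_i=P^{-i}\Omega_0P^i$. Let $\chi$ be the ratio of the eigenvalues of $P$, and let $c_+,c_-$ be the off-diagonal entries of $\Omega_0$ in an eigenbasis of $P$. Then $\tr(\Omega_0\Omega_i)-\tr\Omega_0^2=c_+c_-(\chi^i+\chi^{-i}-2)$, whence
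\[
\tr(\Omega_0\Omega_2)-\tr\Omega_0^2=\pm(\tr P)^2\bigl(\tr(\Omega_0\Omega_1)-\tr\Omega_0^2\bigr).
\]
The left side is at most $e^{O(\nu)}$. The last bracket lies in $\Delta^{-2}\Z$, and $\tr P\geq\varphi^{A\nu-1}$. So the bracket vanishes, and $c_+c_-=0$. Thus the rational matrix $\Omega_0$ preserves an eigenline of $P$. The two eigenlines are Galois conjugate, so it preserves both and commutes with $P$.

The matrix $E=\Gamma G_1\cdots G_{j_1}\adj(\Gamma G_1\cdots G_{j_0})$ has tame entries. Its value $E(\tau)$ is a multiple of $g_{j_0}Pg_{j_0}^{-1}$, and $(E(\tau)^{-1}\partial E)^\circ=g_{j_0}\Omega_0g_{j_0}^{-1}$. Hence $\partial E$ commutes with $E(\tau)$, and is a linear combination of $E(\tau)$ and $I$. It follows that $\partial$ kills the coefficients of the monic quadratic polynomial $-E[z]/E_{21}$.

This holds for each variable $t$. By (T3), these coefficients are constants of height $O(H)$. So the fixed points of $g_{j_0}Pg_{j_0}^{-1}$ are quadratic numbers of height $O(H)$. By Liouville's inequality, they are at distance at least $e^{-O(H)}$ from $x$. But one of them has the same digits as $x$ up to the end of $w_{j_1}$. Its distance from $x$ is at most $Q_{j_1}^{-2}\leq e^{-\nu}\leq e^{-AH}$, a contradiction.
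\end{proof}

\subsection{Renormalization}

From now on, implied constants are absolute. The models built below are $B$-models for an absolute $B$. Let $A=A(x,B)$, let $A'$ be large in terms of $A$, and let $C$ be large in terms of $A'$ and $x$. Suppose that Theorem \ref{thm:alg} fails for some $K$ and $Q$.

Let $n_0$ be the first index with $q_{n_0}\geq Q$. By Liouville's inequality, $q_{n_0}\leq Q^d$. Say that $x_{n_0+i}$ has \emph{position} $i$, and put
\[
\nu_0=\lceil\log q_{n_0}\rceil,\quad N=\lceil A'K\nu_0\rceil,\quad\epsilon=\frac1{1000K},\quad L=\epsilon\nu_0,\quad\Lambda=\frac NL\asymp A'K^2.
\]
The hypothesis on $Q$ implies, for any fixed implied constant, that
\begin{equation}\label{eq:room}
\exp\bigl(O(K\log^2\Lambda)\bigr)\leq N^{1/1000}.
\end{equation}

By induction on $i$, for $1\leq i\leq2N+1$ we have $q_{n_0+i-1}\leq4^iq_{n_0}\leq Q^{CK}$, and hence
\[
\lambda_{n_0+i}\leq3+q_{n_0+i-1}^{-1/K}\leq3+\min\bigl(1/10,\,e^{-i/(3K)}\bigr).
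\]
A digit $3$ followed by a digit at most $3$ would give a value at least $13/4$. So the digits in positions $1,\dots,2N$ are $1$ or $2$. By Lemma \ref{lem:bad}, a bad factor starting at a position $i\in[\nu_0,3N/2]$ has length at least $i/(10K)$.

Let $W$ be the word in positions $\nu_0,\dots,N$. By Lemma \ref{lem:local}, every factor of $W$ with positions in an interval $[i,(1+2\epsilon)i]$ is a factor of a balanced word. Call a factor \emph{local} if its positions lie in some $[i,(1+\epsilon)i]$. Factors of length at most $L$ are local, and $W$ is a product of $O(K\log\Lambda)$ local factors.

\begin{lemma}\label{lem:structure}
After at most $\nu_0$ digits are deleted at each end, $W$ has one of the following forms.
\begin{itemize}
\item[(I)] $W=P^{s_0}X_1P^{s_1}\cdots X_RP^{s_R}$, where $R\leq\Lambda^5$, $|P|\leq N^{0.99}$ is even, and $|X_i|\asymp|P|$. Whenever $X_iP^{s_i}\cdots X_{i'}$ is local, $X_i=\dots=X_{i'-1}$ and $(s_i,\dots,s_{i'-1})$ is balanced.
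\item[(II)] $W=u^{s_1}v\cdots u^{s_m}v$, where $|u|\asymp|v|$ are even, $m\geq\Lambda^4$, and $|s_i-s|\leq1$ for an integer $s\gg m^2$. The exponents in any local product of the words $u^{s_i}v$ are balanced.
\item[(III)] $W$ is a word of $D$ letters over $\{u,v\}$ whose local factors are balanced over $\{u,v\}$, where $|u|\leq|v|\leq2|u|$ and $N^{1/75}\leq D\leq N^{1/25}$. The words $u,v$ are products of two words $u',v'$ of length $\asymp N/D'$, where $N^{1/9}\leq D'\leq N^{1/3}$. Both $(u,v)$ and $(u',v')$ are bases of the free group on $a,b$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $W$ has an interior run of a digit $e$ of odd length. Together with its neighbours it is not local, so its length is at least $L-2$. Inside a local factor, the numbers of digits $\bar e$ in two equally long factors differ by $O(1)$. As in Lemma \ref{lem:bal}(2), every factor of length $\lfloor L/3\rfloor$ therefore has $O(\Lambda)$ digits $\bar e$. Such a factor contains $eee$, so it does not contain $\bar e\bar e\bar e$. This gives (I), with $P=ee$ and $R=O(\Lambda^2)$. We take $X_i=\bar e\bar e$ or $\bar e\bar ee$ according to the parity of the following run. The last condition follows from Lemma \ref{lem:bal}(1).

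Otherwise, deleting at most one digit at each end gives a word $W_0$ over $\{a,b\}$. We construct words $W_j$ with $D_j$ letters, each over two words whose lengths are within a factor $2$ and which form a basis of the free group. The local factors of $W_j$ will be balanced over that alphabet.

Suppose $D_j>N^{1/25}$. Call the letters $u,v$, with $v$ no more frequent than $u$, and write
\[
W_j=u^{s_0}vu^{s_1}v\cdots u^{s_m}vu^{s_{m+1}}.
\]
If $m<\Lambda^4$, or if $v$ is absent, we have (I) with $P=u$.

Let $m\geq\Lambda^4$. Choose $k\asymp D_j/\Lambda$ so that any $2k$ consecutive letters have length at most $L$. By Lemma \ref{lem:bal}(2), any $k$ consecutive letters include $\asymp m/\Lambda$ letters $v$. So there is $k'\asymp m/\Lambda$ such that any $2k'$ consecutive terms of $(s_1,\dots,s_m)$ are balanced. The sums of $k'$ consecutive terms then differ by $O(\Lambda)$, whereas $k'\gg\Lambda^3$. Local balancedness also gives $s_0\leq s_1+1$ and $s_{m+1}\leq s_m+1$. There are two possibilities.
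\begin{itemize}
\item[(a)] Some $k'$ consecutive terms have the same value $s$. Then every block of $k'$ terms has sum $sk'+O(\Lambda)$. As these blocks are balanced, all but $O(\Lambda^2)$ of $s_1,\dots,s_m$ equal $s$, and the others equal $s\pm1$.
\item[(b)] No $k'$ consecutive terms are equal. Then $s_1,\dots,s_m\in\{s,s+1\}$ for some $s$. Indeed, a closest pair of terms differing by at least $2$ would enclose at least $2k'-1$ equal terms. Both values occur $\gg\Lambda$ times.
\end{itemize}
In both cases $s\geq1$, since otherwise $u$ would be less frequent than $v$. Delete $u^{s_0}v$ and $u^{s_{m+1}}$, which removes $O(N/m)$ digits. Note that $s\asymp D_j/m$.

If $m\leq D_j^{1/3}$, we have (II). If $m>D_j^{1/3}$ and (a) holds, we have (I), with $P=u^sv$ and $X_i=u^{s\pm1}v$. If $m>D_j^{1/3}$ and (b) holds, let $W_{j+1}$ be the remaining word over $\{u^sv,u^{s+1}v\}$. Then $D_j^{1/3}<D_{j+1}\leq D_j/2$.

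If this process reaches $D_j\leq N^{1/25}$, we have (III). The pair $(u',v')$ comes from the first stage with at most $N^{1/3}$ letters.

Finally, we check the losses. The lengths of the letters grow geometrically, so only $O(N/\Lambda^4)$ digits are deleted in total. To deduce that a factor is balanced, Lemma \ref{lem:bal}(1) needs the preceding letter $v$ at each stage. These letters also have total length $O(N/\Lambda^4)<L/10$. The margin between $\epsilon$ and $2\epsilon$ covers this, so all the assertions about local factors hold.
\end{proof}

\subsection{Construction of the models}

\begin{lemma}\label{lem:models}
In each case of Lemma \ref{lem:structure}, $W$ has an $A$-generic $B$-model with $\ell\leq\nu_0$.
\end{lemma}

\begin{proof}
We begin with a construction for powers. Let $P$ have even length, and let $\varrho>1$ and $\zeta=\varrho^{-1}$ be the eigenvalues of $M_P$. For $h\geq2$ put
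\[
U_h=\frac{\varrho^h-\varrho^{-h}}{\varrho-\varrho^{-1}},\qquad\tau=\frac{U_{h-1}}{U_h},\qquad\ell=h\log\varrho\asymp h|P|,\qquad S=I.
\]
Then $M_P^h=U_h(M_P-\tau I)$ and $|\tau-\zeta|=\varrho^{-h}/U_h\leq e^{-\ell}$. The integers $U_{h-1},U_h$ are coprime, and $e^{\ell/2}<U_h\leq e^\ell$. By the rational root theorem, a model using this $\tau$ is $A$-generic as soon as $\ell\geq2AH$.

For $e\in\Z$, the matrix $(M_P-\zeta I)M_P^e=\varrho^e(M_P-\zeta I)$ has positive entries. So any product of such matrices and matrices $M_w$ is nonzero, as a model requires.

\medskip\noindent\emph{Case (II).}
Take $P=u$, $h=s$, blocks $u^{s_i}v$, and $G_i=(M_u-tI)M_u^{s_i-s}M_v$. We can take $H\ll m|u|$. Then $\ell/H\gg s/m\gg\Lambda^4$ and $\ell\ll N/\Lambda^4$, as required.

\medskip\noindent\emph{Case (I).}
Cut $W$ into $O(K\log\Lambda)$ local factors. Each contributes $O(1)$ distinct exponents, so the $s_i$ take $V=O(K\log\Lambda)$ values. Put $T=\lceil\Lambda^6\rceil$ and $\sigma=N/|P|\geq N^{1/100}$. Dirichlet's theorem, applied to the numbers $Ts_i/\sigma$, gives an integer $k\in[T,T^{V+1}]$ and integers $m_i\in[0,k]$ with
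\[
|ks_i/\sigma-m_i|\leq1/T.
\]
By \eqref{eq:room}, $k\leq N^{1/1000}$. With $h=\lfloor\sigma/k\rfloor$ and $e_i=s_i-m_ih$, it follows that $|e_i|\leq\sigma/(kT)+k\ll h/T$.

If $m_i\geq1$, split $P^{s_i}$ into $m_i-1$ blocks $P^h$ and a final block $P^{h+e_i}$. Give them the matrices $M_P-tI$ and $(M_P-tI)M_P^{e_i}$. Each $X_i$, and each nonempty $P^{s_i}$ with $m_i=0$, is a block $w$ with the constant matrix $M_w$. There are $O(k)$ blocks, and we can take
\[
H\ll|P|\bigl(k+(R+1)h/T\bigr)\ll\ell/\Lambda.
\]
Also $\ell\asymp N/k\leq N/\Lambda^6$, as required.

\medskip\noindent\emph{Case (III).}
Let $T_1,T_2,T_3$ be the traces of $M_u,M_v,M_{uv}$. We use two classical facts \cite{Gol}. The trace of the commutator equals $T_1^2+T_2^2+T_3^2-T_1T_2T_3-2$ and is the same for all bases of the free group. If it is not $2$, the pair is irreducible and is determined up to conjugacy by the three traces.

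For $(a,b)$ the traces are $6,3,15$. Hence $T_1^2+T_2^2+T_3^2=T_1T_2T_3$. Put $\tau=(T_1/T_3,T_2/T_3)$, $\zeta=0$, and
\[
G_u=\begin{pmatrix}1+t_1^2&t_1t_2\\t_1t_2&t_2^2\end{pmatrix},\qquad
G_v=\begin{pmatrix}1+t_2^2&-t_1t_2\\-t_1t_2&t_1^2\end{pmatrix}.
\]
This is a rescaling of J\o rgensen's normal form \cite{Jor}. The matrices $G_u(\tau)/\tau_2$ and $G_v(\tau)/\tau_1$ have determinant $1$, and their three traces are $T_1,T_2,T_3$. So some $S$, unique up to scalars, conjugates them to $M_u,M_v$. It solves a rational linear system, so by Cramer's rule we may take $S$ integral with $\log\|S\|\ll|u|$.

By \eqref{eq:cont}, $-\log\tau_1=\log\ct v+O(1)$ and $-\log\tau_2=\log\ct u+O(1)$. Taking the letters as blocks, we get a model with $H=3D$ and $\ell=|u|/3\asymp N/D$. Clearly $AH\leq\ell\leq\nu_0$.

It remains to check genericity. Let $u',v'$ occur $m_{11},m_{12}$ times in $u$, and $m_{21},m_{22}$ times in $v$. This matrix has determinant $\pm1$ and entries $O(D'/D)$. Put $\ell_1=\log\ct{u'}$, $\ell_2=\log\ct{v'}$ and $Z_i=m_{i1}\ell_1+m_{i2}\ell_2$. Then $\ell_i\asymp N/D'$ and $Z_i\asymp N/D$. By \eqref{eq:cont}, $Z_1$ and $Z_2$ are within $O(D')$ of $-\log\tau_2$ and $-\log\tau_1$. For integers $(i,j)\neq(0,0)$ with $|i|,|j|\leq AH$,
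\[
m_{22}(iZ_1+jZ_2)=\pm i\ell_1+(im_{12}+jm_{22})Z_2.
\]
If $im_{12}+jm_{22}\neq0$, the right side has modulus at least $Z_2/2$, because $AD^2/D'$ is small. Otherwise $(i,j)$ is a multiple of $(m_{22},-m_{12})$, and $|iZ_1+jZ_2|\geq\ell_1$. In both cases $|iZ_1+jZ_2|\gg N/D'\geq N^{2/3}$.

The error $O(AHD')$ is less than $N^{1/2}$. So the values at $\tau$ of distinct monomials of degree at most $AH$ differ by a factor larger than $e^{AH}$. In a nonzero integer polynomial with $\deg F+\log\|F\|\leq AH$, one term therefore dominates the sum of all the others.
\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Put $\nu=4\nu_0$. After the deletions, $W$ has length at least $N/2$ and starts at a position at most $2\nu_0$. So the denominator $q_n$ just before $W$ has $\log q_n\leq\nu$.

Let $Z$ be the local factor in positions $[i,(1+\epsilon)i]$, where $i=N/(4A)$. It lies within the first $|W|/A$ digits of $W$. Its length is $\gg A'\nu/A$, which is as large a multiple of $A\nu$ as we wish.

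In cases (II) and (III), the blocks inside $Z$ have length $\asymp\ell$ and form a balanced word in at most two block types. Lemma \ref{lem:bal}(3) gives a cube in the model of period at least $A\nu$.

In case (I), suppose that some $P^{s_i}$ has at least $100A\nu$ digits in $Z$. Since $h|P|\leq\nu$, its blocks $P^h$ give such a cube. Otherwise, all but $O(A\nu)$ digits of $Z$ form a balanced word in two words $XP^s$ and $XP^{s+1}$. These have comparable lengths $O(A\nu)$, and each is always split into blocks in the same way. Lemma \ref{lem:bal}(3) again gives a cube of period at least $A\nu$.

In every case we contradict Proposition \ref{prop:model}.
\end{proof}

\section{Other remarks}\label{sec:remarks}

As observed in \cite{CEM}, the numbers $x=[0;1^{s_1},2,2,1^{s_2},2,2,\dots]$ with $s_n\to\infty$ have $k(x)=3$. They have no balanced tail. Take $s_n=\lfloor\exp(n^\gamma)\rfloor$ with $1/2<\gamma<1$. By \eqref{eq:cut}, the two values of $\lambda$ following the $n$th run of $1$'s are at most $3+e^{-s_n/2}$ for large $n$. There $\log q\asymp n^{1-\gamma}s_n$ and $\varepsilon(q)=n^{-\gamma+o(1)}$. So $x$ is transcendental by Corollary \ref{cor:alg}. See \cite{AB} for earlier results on quasi-periodic continued fractions.

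To exclude $k(x)=3$ for all algebraic $x$, one would have to treat these numbers with $s_n$ tending to infinity arbitrarily slowly. Our method does not reach even polynomial growth.

The loss occurs in the use of Dirichlet's theorem in case (I), which is the only step needing the full strength of \eqref{eq:room}. Everywhere else it suffices that $K$ be at most a small fixed power of $\log Q$. In that range, case (I) produces a power of a word with exponent $\gg N^{1/100}\Lambda^{-5}$, which tends to infinity. So, if the exponents of powers in the continued fraction of $x$ are bounded, Corollary \ref{cor:alg} holds with $q^{-\varepsilon(q)}$ replaced by $\exp(-(\log q)^{1-\eta})$, for an absolute $\eta>0$.

\end{document}
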